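\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PK}{\mathcal{P}_K}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\eval}{eval}

\begin{document}
\title[The Period of the Bell Numbers]{A Square-Root Bound for the Period of the Bell Numbers Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least period of the Bell numbers modulo a prime $p$ is conjectured to be $N_p=(p^p-1)/(p-1)$. We prove that it is at least $N_p^{1/2-o(1)}$; the earlier lower bounds are all of size $N_p^{o(1)}$. We give applications to blocks of consecutive Bell numbers and to elements of large order in finite fields.
\end{abstract}

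\maketitle

\section{Introduction}

In 1933, Touchard \cite{touchard} found that the Bell numbers $B_n$, which count the partitions of an $n$-element set, satisfy
\[B_{n+p}\equiv B_{n+1}+B_n \pmod p\]
for every prime $p$. A short proof by the classical umbral calculus, building on Rota \cite{rota}, is given by Gessel \cite[section 10]{gessel}. The congruence implies that the Bell numbers are periodic modulo $p$. Hall, and later Williams \cite{williams}, showed that their least period $\tau_p$ divides
\[N_p=\frac{p^p-1}{p-1}.\]
The main open question about these residues is whether $\tau_p$ is always equal to $N_p$, as Radoux \cite{radoux} conjectured. Computations \cite{williams, ld, wagstaff, mnw} have confirmed this for all $p<126$ and for a few larger primes.

Much less is known for general $p$. Lunnon, Pleasants, and Stephens \cite{lps} gave a lower bound for $\tau_p$ of roughly $4^p$. The bound $2^{2.54p}\approx 5.82^p$ for large $p$ appears in Voloch \cite{voloch}, who attributes the observation to Shparlinski; see also \cite{cgrv, br}. Since $N_p>p^{p-1}$, a bound of the form $C^p$ is eventually smaller than every positive power of $N_p$.

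We shall prove that for every prime $p$,
\begin{equation}
\label{e:main}
\tau_p\ge\left(\frac{p}{10^5\log p}\right)^{p/2}.
\end{equation}
Thus $\tau_p\ge N_p^{1/2-o(1)}$. The conjecture itself remains open, but on a logarithmic scale \eqref{e:main} is half of what it predicts. This is enough to show that there is a constant $c>0$ such that, for large $p$, every sequence of at most $cp$ residues occurs as a block of consecutive Bell numbers modulo $p$, with asymptotically the expected frequency. An equivalent form of \eqref{e:main} is that a root of $x^p-x-1$ has order at least $q^{1/2-o(1)}$ in the field with $q=p^p$ elements.

We derive \eqref{e:main} from a general theorem: only a few products of given linear polynomials can take prescribed values at given points, even when their degrees are far larger than the number of points. We prove it by showing that all such products satisfy a single algebraic differential equation of small order.

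To construct the equation we use the ``hidden derivative'' interpolation that Brakensiek, Chen, Putterman, Zhang, and Zheng \cite{bcpzz} recently developed for the list decoding of Reed--Solomon codes; see also \cite{jeronimo, hks}. A connection between that problem and products of linear polynomials in a finite field was found earlier by Cheng and Wan \cite{cw}. The decoding theorems do not give \eqref{e:main}. They concern polynomials whose number of agreements with a given function exceeds their degree by a fixed proportion. For us the proportion is about $p^{-1/2}$, even if every zero is counted as an agreement with its full multiplicity. The new step here is to interpolate in the quotients $f^{(k)}\!/f$ and to cancel most of their poles (Lemma \ref{L:pole}). This makes the order of the equation grow only polynomially with the multiplicities of the zeros.

Section \ref{s:umbra} uses the Bell umbra to restate the problem in a finite field. We construct the differential equation in section \ref{s:products} and count its solutions in section \ref{s:ode}. Section \ref{s:bell} contains the results on Bell numbers, and section \ref{s:kummer} treats Kummer extensions and Gauss periods. The proof of \eqref{e:main} is elementary and self-contained, and we have not tried to optimize its constants. All logarithms are natural.

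\section{The Bell umbra}
\label{s:umbra}

The material in this section is well known. Let $\eval:\Z[B]\to\Z$ be the linear functional with $\eval(B^n)=B_n$. The recurrence $B_{n+1}=\sum_k\binom nk B_k$ says that $\eval(Bf(B))=\eval(f(B+1))$ for every polynomial $f$. Applying this $p$ times gives
\[\eval\bigl(B(B-1)\cdots(B-p+1)f(B)\bigr)=\eval\bigl(f(B+p)\bigr).\]
Reducing modulo $p$, we obtain Touchard's congruence in the form
\begin{equation}
\label{e:touchard}
\eval\bigl((B^p-B-1)f(B)\bigr)\equiv0\pmod p\qquad\text{for all $f\in\Z[x]$.}
\end{equation}

Let $\theta$ be a root of $x^p-x-1$ over $\F_p$. Then
\begin{equation}
\label{e:frob}
\theta^{p^i}=\theta+i,
\end{equation}
so $\theta$ has $p$ conjugates and $x^p-x-1$ is irreducible. By \eqref{e:touchard}, $\eval$ induces an $\F_p$-linear map $\ell:\F_p(\theta)\to\F_p$ with $\ell(\theta^n)=B_n\bmod p$. It is not zero, since $B_0=1$.

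\begin{lemma}
\label{L:order}
The least period $\tau_p$ is the multiplicative order of $\theta$, and it divides $N_p$.
\end{lemma}

\begin{proof}
A positive integer $N$ is a period if and only if $\ell$ vanishes on the ideal of $\F_p(\theta)$ generated by $\theta^N-1$. Since $\F_p(\theta)$ is a field and $\ell\ne0$, this happens if and only if $\theta^N=1$. By \eqref{e:frob}, $\theta^{N_p}=\prod_{i=0}^{p-1}(\theta+i)=\theta^p-\theta=1$.
\end{proof}

By \eqref{e:frob}, the powers of $\theta$ include $f(\theta)$ for every product $f$ of monic linear polynomials over $\F_p$. The $\binom{2p-1}{p}$ products of degree less than $p$ give distinct values, and this is the source of the bound of roughly $4^p$. To obtain \eqref{e:main} we shall use products of degree nearly $p^{3/2}$.

\section{Products of linear polynomials}
\label{s:products}

In this section and the next, $s$ and $n$ are positive integers and $F$ is an algebraically closed field whose characteristic is either $0$ or at least $s$. We set $L=F(x)$, and we fix $s+n$ distinct elements
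\[a_1,\dots,a_s,\ \theta_1,\dots,\theta_n\]
of $F$. For a positive integer $K$, let $\PK$ be the set of the $K^s$ polynomials
\[f=\prod_{i=1}^s(x-a_i)^{v_i},\qquad 0\le v_i<K.\]
By a \emph{fiber} of $\PK$ we mean the set of all $f\in\PK$ with prescribed nonzero values $f(\theta_1),\dots,f(\theta_n)$. For $R\in L[z_0,\dots,z_d]$ we write
\[R[f]=R(f,f',\dots,f^{(d)})\in L.\]
The \emph{degree} of $R$ always means its total degree in $z_0,\dots,z_d$.

We shall show that each fiber satisfies a nontrivial equation $R[f]=0$ of order at most $d$, provided that the positive integers $d$ and $K$ satisfy
\begin{equation}
\label{e:hyp}
d<s\quad\text{and}\quad d^{\,n}\ge(21K)^{n+s}.
\end{equation}
We assume \eqref{e:hyp} for the rest of this section. It implies that $d\ge21K$.

We begin with a standard estimate.

\begin{lemma}
\label{L:count}
Let $w_1,\dots,w_r$ be positive integers and let $X\ge0$. The number $N$ of solutions of $w_1b_1+\dots+w_rb_r\le X$ in nonnegative integers satisfies
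\[\frac{X^r}{r!\,w_1\cdots w_r}\le N\le\frac{(X+w_1+\dots+w_r)^r}{r!\,w_1\cdots w_r}.\]
\end{lemma}

\begin{proof}
The left side is the volume of the simplex of nonnegative real solutions. The disjoint cubes $b+[0,1)^r$, where $b$ runs over the integer solutions, cover this simplex. They lie in the simplex obtained by replacing $X$ with $X+w_1+\dots+w_r$.
\end{proof}

For a nonzero polynomial $f\in F[x]$, define rational functions $h_k(f)$ by
\begin{equation}
\label{e:h}
\frac{f(x+t)}{f(x)}=\sum_{k\ge0}h_k(f)\,t^k.
\end{equation}
The sum is finite, $h_0(f)=1$, and $h_k(f)=f^{(k)}\!/(k!\,f)$ for $k\le d$. Each $h_k(f)$ is regular at infinity and at every point that is not a root of $f$. For $Q\in F[x,y_0,\dots,y_d]$ we write
\[Q\{f\}=Q\bigl(x,f,h_1(f),\dots,h_d(f)\bigr).\]
We give the variable $y_k$ \emph{weight} $k$, and we give $x$ weight $0$.

Now set
\[J=d^2,\qquad\lambda=KJ,\qquad W=(d+1)\lambda,\qquad V=W^d\!/d!^2.\]
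Let $\QQ$ be the $F$-vector space of polynomials
\[Q=\sum_{j=0}^{J-1}y_0^j\,Q_j(x,y_1,\dots,y_d)\]
in which every monomial has weight at most $W$ and has degree less than $(n+s)\lambda$ in $x$. By Lemma \ref{L:count},
\begin{equation}
\label{e:dim}
\dim\QQ\ge(n+s)\lambda JV.
\end{equation}
So we can afford about $\lambda JV$ linear conditions at each of our $n+s$ points. We shall use them to give $Q\{f\}$ a zero of order at least $m$ at each $\theta_j$ and a pole of order at most $\mu$ at each $a_i$, where
\[m=\Bigl\lceil\lambda\Bigl(\log\frac d{2K}-1\Bigr)\Bigr\rceil,\qquad
\mu=\bigl\lfloor\lambda(\log K+1)\bigr\rfloor.\]
Both are positive. Let $\sigma=1+\binom{d+2}2$. Since $d\ge21$, we have $\sigma\le\lambda-1$, and therefore
\begin{equation}
\label{e:params}
m+\sigma\le\lambda\log\frac d{2K}\le W,\qquad \sigma+\lambda\log K\le\mu\le W.
\end{equation}

The next lemma is a multiplicative form of the local construction in \cite{bcpzz}. The backward Taylor expansion, and the idea of counting monomials by the orders of the derivatives in them, both come from that paper.

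\begin{lemma}
\label{L:zero}
Let $\theta,c\in F$, with $c\ne0$. There is a subspace of $\QQ$ of codimension less than $\lambda JV$ with the following property: for every $Q$ in the subspace and every polynomial $f$ with $f(\theta)=c$, the function $Q\{f\}$ vanishes to order at least $m$ at $\theta$.
\end{lemma}

\begin{proof}
Let $T=x-\theta$. Setting $t=-T$ in \eqref{e:h} gives
\begin{equation}
\label{e:back}
\frac cf=1+\sum_{k=1}^d(-T)^kh_k(f)+(-T)^{d+1}E,
\end{equation}
where $E=\sum_{k>d}(-T)^{k-d-1}h_k(f)$. Since $f(\theta)\ne0$, the function $E$ and all the $h_k(f)$ lie in $F[[T]]$.

Introduce a variable $y_{d+1}$ of weight $d+1$. Let $\tilde Q\in F[y_1,\dots,y_{d+1}][[T]]$ be obtained from $Q$ by the substitution
\[x=\theta+T,\qquad y_0=c\biggl(1+\sum_{k=1}^{d+1}(-T)^ky_k\biggr)^{-1}.\]
By \eqref{e:back}, we recover $Q\{f\}$ from $\tilde Q$ by setting $y_k=h_k(f)$ for $1\le k\le d$ and $y_{d+1}=E$. So it suffices to require that $T^m$ divide $\tilde Q$. This requirement is linear in $Q$ and does not depend on $f$.

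In any power of the series substituted for $y_0$, the coefficient of $T^k$ is homogeneous of weight $k$. Thus a monomial $T^ky_1^{b_1}\cdots y_{d+1}^{b_{d+1}}$ can occur in $\tilde Q$ only if $\sum_i ib_i\le W+k$; that is, only if
\[(m-k)+b_1+2b_2+\dots+(d+1)b_{d+1}\le W+m.\]
We need one linear condition for each such monomial with $k<m$. By Lemma \ref{L:count} and \eqref{e:params}, the number of conditions is at most
\begin{align*}
\frac{(W+m+\sigma)^{d+2}}{(d+2)!\,(d+1)!}
&=\frac{\lambda^2V}{d+2}\Bigl(1+\frac{m+\sigma}W\Bigr)^{d+2}\\
&\le\frac{2\lambda^2V}{d+2}\exp\Bigl(\frac{m+\sigma}\lambda\Bigr)
\le\frac{2\lambda^2V}{d+2}\cdot\frac d{2K}<\lambda JV.\qedhere
\end{align*}
\end{proof}

At a root of $f$, the obvious bound for the order of the pole of $Q\{f\}$ is $W=(d+1)\lambda$. We now show that the same number of conditions reduces it to about $\lambda\log K$.

\begin{lemma}
\label{L:pole}
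Let $a\in F$. There is a subspace of $\QQ$ of codimension at most $\lambda JV$ with the following property: for every $Q$ in the subspace and every polynomial $f$ that vanishes to order less than $K$ at $a$, the function $(x-a)^\mu Q\{f\}$ is regular at $a$.
\end{lemma}

\begin{proof}
Let $T=x-a$ and write $f=T^vg$, where $0\le v<K$ and $g(a)\ne0$. Since
\[\frac{f(x+t)}{f(x)}=\Bigl(1+\frac tT\Bigr)^v\,\frac{g(x+t)}{g(x)},\]
we have $h_k(f)=\sum_{i=0}^k\binom vi T^{-i}h_{k-i}(g)$. The functions $h_k(g)$ are regular at $a$.

Let $u_1,\dots,u_d$ be new variables and let $u_0=1$. For $0\le j<J$ and $0\le v<K$, let $Q_{j,v}\in F[T,T^{-1},u_1,\dots,u_d]$ be obtained from $Q_j$ by the substitution
\[x=a+T,\qquad y_k=\sum_{i=0}^k\binom vi T^{-i}u_{k-i}\quad(1\le k\le d).\]
Then $Q\{f\}=\sum_jf^jQ_{j,v}$, evaluated at $u_k=h_k(g)$. So it suffices to require, for all $j$ and $v$, that the coefficient of $T^{-k}$ in $Q_{j,v}$ vanish for every $k>\mu$. Again the requirement is linear in $Q$ and does not depend on $f$.

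Give $u_i$ weight $i$ and $T$ weight $-1$. Then the expression substituted for $y_k$ is homogeneous of weight $k$, and both terms of $a+T$ have weight at most $0$. Thus a monomial $T^{-k}u_1^{b_1}\cdots u_d^{b_d}$ can occur in $Q_{j,v}$ only if
\[(k-\mu)+b_1+2b_2+\dots+db_d\le W-\mu.\]
By Lemma \ref{L:count} and \eqref{e:params}, the number of such monomials with $k>\mu$ is at most
\[\frac{(W-\mu+\sigma)^{d+1}}{(d+1)!\,d!}
=\lambda V\Bigl(1-\frac{\mu-\sigma}W\Bigr)^{d+1}
\le\lambda V\exp\Bigl(-\frac{\mu-\sigma}\lambda\Bigr)\le\frac{\lambda V}K.\]
There are $JK$ pairs $(j,v)$, so there are at most $\lambda JV$ conditions in all.
\end{proof}

\begin{theorem}
\label{T:ode}
Suppose that \eqref{e:hyp} holds. Then for each fiber of $\PK$ there is a nonzero $R\in L[z_0,\dots,z_d]$ of degree at most $d^4$ such that $R[f]=0$ for every $f$ in the fiber.
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:zero} at each $\theta_j$, with the value prescribed by the fiber, and apply Lemma \ref{L:pole} at each $a_i$. By \eqref{e:dim}, the resulting $n+s$ subspaces have a nonzero element $Q$ in common.

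Let $f$ be in the fiber. By Lemma \ref{L:pole},
\[H=Q\{f\}\prod_{i=1}^s(x-a_i)^\mu\]
is a polynomial. The $h_k(f)$ are regular at infinity and $J\deg f\le JKs=\lambda s$, so
\[\deg H<(n+s)\lambda+\lambda s+\mu s\le\lambda(n+3s+s\log K).\]
By Lemma \ref{L:zero}, $H$ has at least $nm$ zeros, counted with multiplicity. Since $\log21>3$, it follows from \eqref{e:hyp} that $n\log d\ge(n+s)(3+\log K)$. Hence
\begin{align*}
nm&\ge\lambda n(\log d-\log K-\log2-1)\\
&\ge\lambda\bigl((2-\log2)n+3s+s\log K\bigr)>\deg H.
\end{align*}
Therefore $H=0$, and so $Q\{f\}=0$.

Since $d<s$, we have $d!\ne0$ in $F$, and we may set
\[R=z_0^W\,Q\Bigl(x,z_0,\frac{z_1}{1!\,z_0},\dots,\frac{z_d}{d!\,z_0}\Bigr).\]
This takes the monomial $y_0^jy_1^{b_1}\cdots y_d^{b_d}$ to a nonzero multiple of
\[z_0^{W+j-b_1-\dots-b_d}z_1^{b_1}\cdots z_d^{b_d}.\]
The exponents are nonnegative, and distinct monomials stay distinct. So $R$ is a nonzero polynomial, of degree less than $W+J=Kd^2(d+1)+d^2\le d^4$. Finally, $R[f]=f^WQ\{f\}=0$ for every $f$ in the fiber.
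\end{proof}

\section{Algebraic differential equations}
\label{s:ode}

Next we bound the number of solutions of $R[f]=0$ in $\PK$. Kopparty \cite{kopparty} bounded the number of polynomial solutions of such an equation over a finite field, and we follow him in passing to successive partial derivatives of $R$. Jeronimo \cite{jeronimo} obtained bounds for list decoding that do not depend on the size of the field. In our application the degrees of both $f$ and $R$ exceed the characteristic, so we give a direct argument. It uses the fact that the exponents of $f$ can be recovered from its first $s$ derivatives.

Throughout this section we assume that $K\le s$, so that $0,1,\dots,K-1$ are distinct in $F$.

\begin{lemma}
\label{L:separate}
For each $g\in\PK$ there is a homogeneous polynomial $I_g\in L[w_0,\dots,w_s]$ of degree $(K-1)s^2$ such that, for $f\in\PK$,
\[I_g(f,f',\dots,f^{(s)})\ne0\quad\text{if and only if}\quad f=g.\]
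\end{lemma}

\begin{proof}
Let $f=\prod_i(x-a_i)^{v_i}$. For $1\le k\le s$ we have
\[(f'\!/f)^{(k-1)}=(-1)^{k-1}(k-1)!\sum_{i=1}^s\frac{v_i}{(x-a_i)^k}.\]
The left side, multiplied by $f^s$, is a fixed homogeneous polynomial of degree $s$ in $f,f',\dots,f^{(s)}$. The factorials are nonzero in $F$, and the Vandermonde matrix $\bigl((x-a_i)^{-k}\bigr)$ is invertible over $L$. So there are homogeneous polynomials $E_i\in L[w_0,\dots,w_s]$ of degree $s$, independent of $f$, such that
\[v_if^s=E_i(f,f',\dots,f^{(s)}).\]
Let $I_g$ be the product of the polynomials $E_i-vw_0^s$ over all $i$ and all $v\in\{0,\dots,K-1\}$ other than the exponent of $x-a_i$ in $g$.
\end{proof}

We write $\partial_i$ for $\partial/\partial z_i$, and $\partial_x$ for differentiation of the coefficients of a polynomial in $L[z_0,\dots,z_d]$.

\begin{lemma}
\label{L:regular}
Let $R\in L[z_0,\dots,z_d]$ have degree at most $\delta$, and suppose that not all of $\partial_0R,\dots,\partial_dR$ are zero. Let $k$ be the largest index with $\partial_kR\ne0$, and let $S=\partial_kR$. Then at most $(3Ks^3\delta)^{d+1}$ polynomials $f\in\PK$ satisfy $R[f]=0$ and $S[f]\ne0$.
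\end{lemma}

\begin{proof}
Let $Y$ be the set of these polynomials. Let $\RR$ be the ring of all $U\in L[z_0,\dots,z_d]$ with $\partial_iU=0$ for every $i>k$. (In characteristic $p$, its elements may involve $z_i^p$ for $i>k$.) This ring contains $R$ and $z_0,\dots,z_k$, and it is closed under $\partial_x$ and all the $\partial_i$. For $U\in\RR$, set
\[U^*=\partial_xU+\sum_{i<k}z_{i+1}\partial_iU,\qquad\Delta U=SU^*-R^*\partial_kU.\]
Then $\Delta U\in\RR$ and $\deg\Delta U\le\deg U+\delta$. By the chain rule,
\[(U[f])'=U^*[f]+f^{(k+1)}\,(\partial_kU)[f].\]
For $f\in Y$, the case $U=R$ gives $f^{(k+1)}=-R^*[f]/S[f]$. Therefore
\begin{equation}
\label{e:Delta}
(U[f])'=(\Delta U)[f]/S[f]\qquad\text{for $U\in\RR$ and $f\in Y$.}
\end{equation}

Define $U_i\in\RR$ by $U_0=z_0$ and $U_{i+1}=S\,\Delta U_i-2i\,U_i\,\Delta S$. By \eqref{e:Delta} and induction, $f^{(i)}=U_i[f]/S[f]^{2i}$ for $f\in Y$, and $\deg U_i\le1+2i\delta$. For $0\le i\le s$, let $V_i=S^{2(s-i)}U_i$. Then $\deg V_i\le3s\delta$, and
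\[V_i[f]=S[f]^{2s}f^{(i)}\qquad\text{for $f\in Y$.}\]

For $g\in Y$, let $P_g=I_g(V_0,\dots,V_s)$, with $I_g$ as in Lemma \ref{L:separate}. Since $I_g$ is homogeneous, for $f\in Y$ we have $P_g[f]\ne0$ if and only if $f=g$. So the $P_g$ are linearly independent over $L$. They are polynomials of degree less than $3Ks^3\delta$ in $d+1$ variables, and therefore there are at most $(3Ks^3\delta)^{d+1}$ of them.
\end{proof}

\begin{theorem}
\label{T:solutions}
Let $R\in L[z_0,\dots,z_d]$ be nonzero and of degree at most $\delta$, where $\delta$ is a positive integer. Then $R[f]=0$ has at most $\delta\,(3Ks^3\delta)^{d+1}$ solutions in $\PK$.
\end{theorem}

\begin{proof}
Let $C=(3Ks^3\delta)^{d+1}$. We show by induction on $t\le\delta$ that a nonzero $R$ of degree $t$ has at most $tC$ solutions. If $t=0$ there are none, so suppose that $t>0$.

If some $\partial_iR$ is nonzero, take $S$ as in Lemma \ref{L:regular}. There are at most $C$ solutions with $S[f]\ne0$, and by induction at most $(t-1)C$ with $S[f]=0$.

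Otherwise $F$ has characteristic $p>0$ and $R\in L[z_0^p,\dots,z_d^p]$. Since $F$ is perfect, $1,x,\dots,x^{p-1}$ is a basis for $L$ over its subfield of $p$th powers. So we may write $R=\sum_{i=0}^{p-1}x^iR_i^p$, where each $R_i$ has degree at most $t/p$. If $R[f]=\sum_ix^iR_i[f]^p$ is zero, then every $R_i[f]$ is zero. Now apply the induction hypothesis to a nonzero $R_i$.
\end{proof}

We can now prove the general theorem described in the introduction.

\begin{theorem}
\label{T:fiber}
Let $d$ and $K$ be positive integers with $d<s$ and $d^{\,n}\ge(21K)^{n+s}$. Then every fiber of $\PK$ has at most $s^{9d}$ elements.
\end{theorem}

\begin{proof}
We have $21K\le d<s$. By Theorem \ref{T:ode}, and Theorem \ref{T:solutions} with $\delta=s^4$, the number of elements is at most
\[s^4(3Ks^7)^{d+1}\le s^{8d+12}\le s^{9d}.\qedhere\]
\end{proof}

\section{Bell numbers}
\label{s:bell}

Theorem \ref{T:fiber} gives a lower bound for the order of a group generated by linear polynomials in a finite field. For $s=n$, the earlier bounds for such groups, including those that Voloch \cite{voloch} and Bernstein \cite{bernstein} obtained from the polynomial $abc$ theorem, are exponential in $n$.

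\begin{theorem}
\label{T:group}
Let $\F_q$ have characteristic $p$, and let $\theta$ have degree $n\ge2$ over $\F_q$. Let $a_1,\dots,a_s$ be distinct elements of $\F_q$, where $2\le s\le p$. Then the multiplicative group generated by $\theta-a_1,\dots,\theta-a_s$ has order at least
\[71^{-s}\left(\frac s{18\log s}\right)^{ns/(n+s)}.\]
\end{theorem}

\begin{proof}
Let $X=s/(18\log s)$ and $Y=X^{n/(n+s)}$. We must show that the order is at least $(Y/71)^s$, so we may assume that $Y\ge21$. Then $X\ge21$ also. Set
\[K=\lfloor Y/21\rfloor\ge Y/42,\qquad d=\lceil X\rceil\le\tfrac{22}{21}X<s.\]
Then $(21K)^{n+s}\le X^n\le d^{\,n}$.

Let $F$ be an algebraic closure of $\F_q$, and let $\theta_1,\dots,\theta_n$ be the conjugates of $\theta$. Each $f\in\PK$ has coefficients in $\F_q$, so $f(\theta)$ determines all the $f(\theta_j)$. By Theorem \ref{T:fiber}, the number of distinct values $f(\theta)$ is at least
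\[K^ss^{-9d}\ge(Y/42)^se^{-11s/21}\ge(Y/71)^s.\]
All of these values lie in the group.
\end{proof}

\begin{theorem}
\label{T:bell}
For every prime $p$, the least period of the Bell numbers modulo $p$ satisfies
\[\tau_p\ge\left(\frac p{10^5\log p}\right)^{p/2}.\]
\end{theorem}

\begin{proof}
Let $\theta$ be a root of $x^p-x-1$. By \eqref{e:frob}, the group generated by $\theta$ contains $\theta-a$ for every $a\in\F_p$. By Lemma \ref{L:order}, its order is $\tau_p$. Apply Theorem \ref{T:group} with $q=n=s=p$, and note that $18\cdot71^2<10^5$.
\end{proof}

Because of the large constant, Theorem \ref{T:bell} is of no use for small primes. It exceeds $2^{2.54p}$ when $p>10^8$.

A sequence with period at most $C^p$ cannot contain all blocks of $k$ residues modulo $p$ unless $k=O(p/\log p)$. We now show that for the Bell numbers $k$ may be proportional to $p$. Since $\tau_p<p^p$, this is best possible apart from the constant.

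We use the following theorem of Bourgain and Chang \cite{bc}. For every $\varepsilon>0$ there are positive constants $C$ and $\eta$ with this property. Suppose that $q=p^r$ with $r\ge2$, that $M$ divides $q-1$, and that
\begin{equation}
\label{e:bc}
\gcd\Bigl(M,\frac{q-1}{p^\nu-1}\Bigr)<p^{-\nu}q^{1-\varepsilon}
\end{equation}
for every proper divisor $\nu$ of $r$. Then $\bigl|\sum_{z\in\F_q}\psi(z^M)\bigr|\le Cq^{1-\eta}$ for every nontrivial additive character $\psi$ of $\F_q$.

\begin{theorem}
\label{T:blocks}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large primes $p$. Let $1\le k\le cp$, and let $b_0,\dots,b_{k-1}$ be any integers. Then the proportion of the integers $j$ with $0\le j<\tau_p$ that satisfy
\[B_{j+i}\equiv b_i\pmod p\qquad\text{for $i=0,1,\dots,k-1$}\]
is $p^{-k}\bigl(1+O(p^{-cp})\bigr)$, with an absolute implied constant.
\end{theorem}

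\begin{proof}
Let $q=p^p$ and $M=(q-1)/\tau_p$, and let $\theta$ and $\ell$ be as in section \ref{s:umbra}. The powers of $\theta$ are the nonzero $M$th powers in $\F_q$. By Theorem \ref{T:bell}, $M\le q^{1/2+o(1)}$. The only proper divisor of $p$ is $\nu=1$, so for large $p$, \eqref{e:bc} holds with $\varepsilon=1/3$. We may assume that the corresponding $\eta$ is at most $1$, and we take $c=\eta/2$.

Let $\omega=\exp(2\pi\sqrt{-1}/p)$. For $\beta\in\F_q^*$, the additive character $z\mapsto\omega^{\ell(\beta z)}$ is nontrivial, so
\[A(\beta):=\frac1{\tau_p}\sum_{j=0}^{\tau_p-1}\omega^{\ell(\beta\theta^j)}
=\frac1{q-1}\sum_{z\in\F_q^*}\omega^{\ell(\beta z^M)}=O(q^{-\eta}).\]
By orthogonality of characters, the proportion that we want is
\[p^{-k}\sum_{t_0,\dots,t_{k-1}\in\F_p}\omega^{-\sum_it_ib_i}\,A\Bigl(\sum_it_i\theta^i\Bigr).\]
Since $k\le p$, we have $\sum_it_i\theta^i=0$ only when every $t_i$ is $0$. So the proportion is $p^{-k}+O(p^{-2cp})$, and the theorem follows because $k\le cp$.
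\end{proof}

\section{Kummer extensions and Gauss periods}
\label{s:kummer}

Our method applies to two other standard constructions of elements of large order. The first uses a root of a binomial, for which the earlier bounds are exponential in the degree; see Cheng \cite{cheng}.

\begin{theorem}
Let $\F_q$ have characteristic $p$, and let $n$ divide $q-1$, where $2\le n\le p$. If $\theta$ is a root of an irreducible polynomial $x^n-g\in\F_q[x]$, then the order of $\theta+1$ is at least
\[\frac1n\left(\frac n{10^5\log n}\right)^{n/2}.\]
\end{theorem}

\begin{proof}
Let $\xi\in\F_q$ have order $n$. The conjugates $\xi^i\theta+1$ of $\theta+1$ are powers of $\theta+1$. So the group generated by $\theta+1$ and $\xi$ contains the $n$ elements $\theta+\xi^{-i}$. Its order is at most $n$ times that of $\theta+1$. Now apply Theorem \ref{T:group} with $s=n$.
\end{proof}

For example, if $g$ is a primitive root modulo $p$ and $\theta^{p-1}=g$, then $\theta+1$ has order at least $p^{(1/2-o(1))p}$ in the field with $p^{p-1}$ elements.

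The second construction uses Gauss periods. Here Ahmadi, Shparlinski, and Voloch \cite{asv} and Popovych \cite{popovych} proved bounds of the form $\exp(C\sqrt r)$, valid in every characteristic. In large characteristic we gain a factor of order $\log r$ in the exponent.

\begin{theorem}
Let $r$ be an odd prime, let $p>r$ be a prime that is a primitive root modulo $r$, and let $\zeta$ be a primitive $r$th root of unity over $\F_p$. Then as $r\to\infty$, the order of $\zeta+\zeta^{-1}$ is at least $r^{(1/4-o(1))\sqrt r}$, uniformly in $p$.
\end{theorem}

\begin{proof}
The degree of $\zeta$ over $\F_p$ is $n=r-1$. Let $G$ be the group generated by $\zeta+\zeta^{-1}$ and $\zeta$; its order is at most $r$ times that of $\zeta+\zeta^{-1}$. It contains the conjugates $\zeta^{-k}(1+\zeta^{2k})$ of $\zeta+\zeta^{-1}$, and hence contains $1+\zeta^l$ for $0<l<r$.

Let $t=\lfloor\sqrt n\rfloor$. For odd $l$ we have $1+x^l=\prod_{k\mid l}\Phi_{2k}(x)$, where $\Phi_k$ is the $k$th cyclotomic polynomial. So by induction $G$ contains $\Phi_{2l}(\zeta)$ for $l=1,3,\dots,2t-1$. Let $a_1,\dots,a_s$ be the roots of these $t$ polynomials. They are distinct, none is a conjugate of $\zeta$, and $t\le s\le t^2\le n<p$.

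Take $d=\lfloor t/\log r\rfloor$ and $K=\lfloor\sqrt d/21\rfloor$. For large $r$ these are positive, $d<s$, and $d^{\,n}\ge(21K)^{2n}\ge(21K)^{n+s}$. The $K^t$ products of the $\Phi_{2l}$ with exponents less than $K$ lie in $\PK$ and have coefficients in $\F_p$. Theorem \ref{T:fiber}, applied at the conjugates of $\zeta$, therefore gives
\[|G|\ge K^ts^{-9d}\ge K^te^{-9t}.\]
Since $K=r^{1/4-o(1)}$, the theorem follows.
\end{proof}

We end with the limits of the method. The exponent $ns/(n+s)$ in Theorem \ref{T:group} is asymptotically best possible when $s/n$ tends slowly to infinity. Indeed, suppose that $\theta$ has degree $n$ over $\F_p$, where $n=o(p)$ and $n=p^{1-o(1)}$. Taking $s=\min(p,\lfloor n\sqrt{\log n}\rfloor)$, we find that the elements $\theta-a$, for $a\in\F_p$, generate a subgroup of order $p^{(1-o(1))n}$ in a group of order $p^n-1$.

For the Bell numbers, however, $s=n=p$. Then Theorem \ref{T:fiber} requires $(21K)^2\le d<p$. One factor of $K$ comes from the degree of $f$, and the other from the number of possible multiplicities at each root. A version of Theorem \ref{T:fiber} for $s=n$ with $d=K^{1+o(1)}$ would give $\tau_p=N_p^{1-o(1)}$. We have not been able to prove one.

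\begin{thebibliography}{99}

\bibitem{asv} O. Ahmadi, I. E. Shparlinski, and J. F. Voloch, \emph{Multiplicative order of Gauss periods}, Int. J. Number Theory \textbf{6} (2010), 877--882.

\bibitem{bernstein} D. J. Bernstein, \emph{Sharper ABC-based bounds for congruent polynomials}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 721--725.

\bibitem{bc} J. Bourgain and M.-C. Chang, \emph{A Gauss sum estimate in arbitrary finite fields}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 643--646.

\bibitem{bcpzz} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, and K. Z. Zheng, \emph{Algorithmic list decoding of Reed--Solomon codes up to capacity}, arXiv:2609.08005.

\bibitem{br} F. E. Brochero Mart\'{\i}nez and L. Reis, \emph{Elements of high order in Artin--Schreier extensions of finite fields $\F_q$}, Finite Fields Appl. \textbf{41} (2016), 24--33.

\bibitem{cgrv} M. Car, L. H. Gallardo, O. Rahavandrainy, and L. N. Vaserstein, \emph{About the period of Bell numbers modulo a prime}, Bull. Korean Math. Soc. \textbf{45} (2008), 143--155.

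\bibitem{cheng} Q. Cheng, \emph{On the construction of finite field elements of large order}, Finite Fields Appl. \textbf{11} (2005), 358--366.

\bibitem{cw} Q. Cheng and D. Wan, \emph{On the list and bounded distance decodability of Reed--Solomon codes}, SIAM J. Comput. \textbf{37} (2007), 195--209.

\bibitem{gessel} I. M. Gessel, \emph{Applications of the classical umbral calculus}, Algebra Universalis \textbf{49} (2003), 397--434.

\bibitem{hks} P. Harsha, M. Kumar, and R. Saptharishi, \emph{Reed--Solomon codes at capacity: algorithmic list-decoding and proximity gaps}, arXiv:2610.08610.

\bibitem{jeronimo} F. G. Jeronimo, \emph{Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes}, arXiv:2609.05870.

\bibitem{kopparty} S. Kopparty, \emph{List-decoding multiplicity codes}, Theory Comput. \textbf{11} (2015), 149--182.

\bibitem{ld} J. Levine and R. E. Dalton, \emph{Minimum periods, modulo $p$, of first-order Bell exponential integers}, Math. Comp. \textbf{16} (1962), 416--423.

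\bibitem{lps} W. F. Lunnon, P. A. B. Pleasants, and N. M. Stephens, \emph{Arithmetic properties of Bell numbers to a composite modulus I}, Acta Arith. \textbf{35} (1979), 1--16.

\bibitem{mnw} P. L. Montgomery, S. Nahm, and S. S. Wagstaff, Jr., \emph{The period of the Bell numbers modulo a prime}, Math. Comp. \textbf{79} (2010), 1793--1800.

\bibitem{popovych} R. Popovych, \emph{Elements of high order in finite fields of the form $\F_q[x]/\Phi_r(x)$}, Finite Fields Appl. \textbf{18} (2012), 700--710.

\bibitem{radoux} C. Radoux, \emph{Nombres de Bell, modulo $p$ premier, et extensions de degr\'e $p$ de $\F_p$}, C. R. Acad. Sci. Paris S\'er. A \textbf{281} (1975), 879--882.

\bibitem{rota} G.-C. Rota, \emph{The number of partitions of a set}, Amer. Math. Monthly \textbf{71} (1964), 498--504.

\bibitem{touchard} J. Touchard, \emph{Propri\'et\'es arithm\'etiques de certains nombres r\'ecurrents}, Ann. Soc. Sci. Bruxelles S\'er. A \textbf{53} (1933), 21--31.

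\bibitem{voloch} J. F. Voloch, \emph{On some subgroups of the multiplicative group of finite rings}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004), 233--239.

\bibitem{wagstaff} S. S. Wagstaff, Jr., \emph{Aurifeuillian factorizations and the period of the Bell numbers modulo a prime}, Math. Comp. \textbf{65} (1996), 383--391.

\bibitem{williams} G. T. Williams, \emph{Numbers generated by the function $e^{e^x-1}$}, Amer. Math. Monthly \textbf{52} (1945), 323--327.

\end{thebibliography}

\end{document}
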